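# Residue-independent limits on Reggeon exchange in $\gamma p\to K^+\Lambda$ and $\gamma p\to K^+\Sigma^0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analysis of CLAS $t$-slopes by Freese *et al.* concluded that, for $5<s<8.1$ GeV$^2$, one $K$ Reggeon explains $K^+\Lambda$ photoproduction, while $K^+\Sigma^0$ requires a mixture of $K$ and $K^*$. We derive the exact limits that the standard $K+K^*$ amplitude places on the growth of the $t$-slope and on the polarization transfer $C_z$ when its residues are arbitrary functions of $t$. No high-energy expansion is made. For $K^+\Lambda$, published $C_z$ data at $s=5.1$–$6.0$ GeV$^2$ exclude single $K$ exchange, with or without its gauge-restoring term. With the usual rotating phases, no choice of $K$ and $K^*$ residues gives $C_z>0.60$ at $\cos\theta=0.45$, where the data give $1.00\pm0.08$. For $K^+\Sigma^0$, the same amplitude cannot give an effective trajectory slope above $1.23$ GeV$^{-2}$ on $0.25<-t<1.6$ GeV$^2$, whereas the published exponential fits give $1.93\pm0.05$ GeV$^{-2}$. Provided those fits describe the data on this interval, the two Reggeons are insufficient in both channels.

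## I. Introduction

The CLAS collaboration has measured cross sections and hyperon polarizations for $\gamma p\to K^+\Lambda$ and $\gamma p\to K^+\Sigma^0$ from threshold to $s\approx8$ GeV$^2$ [1–3]. The upper part of this range is where resonance production is expected to give way to Reggeon exchange. Which Reggeons are needed there matters for baryon spectroscopy, since they supply the background in many resonance analyses (see [4] for a review).

Freese *et al.* [5] approached this question through the form

$$
\frac{d\sigma}{dt}\propto e^{B(s)t},\qquad B(s)=2\alpha'\ln(s/s_0). \tag{1}
$$

For $5<s<8.1$ GeV$^2$ they found $\alpha'=0.60\pm0.05$ GeV$^{-2}$ for $K^+\Lambda$ and $1.93\pm0.05$ GeV$^{-2}$ for $K^+\Sigma^0$. They attributed the first channel to a single $K$ Reggeon and the second to interfering $K$ and $K^*$ Reggeons. Their argument neglects spin and the $t$ dependence of the residues.

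Spin is included in the $K+K^*$ model of Guidal, Laget and Vanderhaeghen (GLV) [6]. This model has been refitted, with resonances added or with its phases selected by Bayesian comparison [7–9], and has been extended by further exchanges [10, 11]. Some difficulties of the simplest pictures are known. A lone Reggeon has one phase and gives no recoil polarization [12]. LEPS measured positive beam asymmetries and read them as $K^*$ dominance [13]. GLV with its published couplings describes the polarization transfer poorly [3]. A poor fit, however, leaves open whether other couplings or form factors would succeed.

In this work, we answer that question by optimizing over all residue functions in closed form. The ingredients are standard: light-front spinors [14], the separation of exchanges by naturality [15], and positivity arguments for spin observables [16]. To our knowledge, the resulting limits and the residue-independent exclusions are new. Every number we derive is an evaluation of the formulas below or a combination of published values. We perform no new fit.

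Section II reduces the amplitudes to vectors in a four-dimensional space. Section III derives the limits on the slope factors, and Section IV those on the polarization transfer. Section V collects the conclusions and states their scope.

## II. Regge amplitudes at finite energy

Let $k$, $p$, $q$ and $p'$ be the photon, proton, kaon and hyperon momenta, and let $m$ and $M$ be the proton and hyperon masses. We work in the proton rest frame, with the photon along $\hat z$ and the kaon transverse momentum $Q>0$ along $\hat x$. Define

$$
S=s-m^2,\quad D=m_K^2-t,\quad x=1-\frac DS,\quad \mu_\pm=M\pm xm,\quad T_\pm=(M\pm m)^2-t. \tag{2}
$$

Since $p'^0-p'^3=xm$, the hyperon mass-shell condition gives

$$
Q^2=-xt-(1-x)(M^2-xm^2),\qquad Q^2+\mu_\pm^2=xT_\pm . \tag{3}
$$

We use the chiral representation with $\gamma_5=\mathrm{diag}(-1,1)$, and the light-front spinors

$$
u(p)=\sqrt m\begin{pmatrix}\chi\\ \chi\end{pmatrix},\qquad
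\bar u(p')=\frac{1}{\sqrt{xm}}\left(\chi'^\dagger\begin{pmatrix}M&0\\-Q&xm\end{pmatrix},\ \chi'^\dagger\begin{pmatrix}xm&Q\\0&M\end{pmatrix}\right).
$$

The hyperon spin is then quantized along the photon direction in the hyperon rest frame. Write $\sqrt x\,\bar u(p')Ou(p)=\chi'^\dagger[O]\chi$. For a transverse spatial vector $n$, matrix multiplication gives

$$
\begin{aligned}
&[1]=\mu_++iQ\sigma_y, &&[\gamma_5]=Q\sigma_x-\mu_-\sigma_z,\\
&[k\!\!\!/]=xS, &&[\gamma_5k\!\!\!/]=xS\sigma_z,\\
&[n\!\!\!/]=[\gamma_5]\,\boldsymbol\sigma\cdot\mathbf n, &&[\gamma_5n\!\!\!/]=[1]\,\boldsymbol\sigma\cdot\mathbf n,\qquad
[\gamma_5k\!\!\!/\,n\!\!\!/]=-xS\,\boldsymbol\sigma\cdot\mathbf n .
\end{aligned} \tag{4}
$$

By parity, the amplitudes for photon polarization $\epsilon=\hat y$ and $\epsilon=\hat x$ have the form

$$
F_y=a+ib\sigma_y,\qquad F_x=i(c\sigma_x+d\sigma_z). \tag{5}
$$

We collect them in a vector $\mathbf A=(a,b,c,d)$, so that $d\sigma/dt=|\mathbf A|^2/(32\pi S^2)$. By Eq. (3), the following basis is orthonormal:

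$$
\mathbf e_1=\frac{(\mu_+,Q,0,0)}{\sqrt{xT_+}},\quad
\mathbf e_2=\frac{(-Q,\mu_+,0,0)}{\sqrt{xT_+}},\quad
\mathbf e_3=\frac{(0,0,-Q,\mu_-)}{\sqrt{xT_-}},\quad
\mathbf e_4=\frac{(0,0,\mu_-,Q)}{\sqrt{xT_-}}. \tag{6}
$$

Following [6], we take a Reggeon amplitude to be the vertex structure of the lowest particle on the trajectory, multiplied by a scalar function. For the kaon this structure is

$$
O_K=-i\gamma_5\left[\frac{2q\cdot\epsilon}{t-m_K^2}+\frac{2p\cdot\epsilon+\eta\,k\!\!\!/\,\epsilon\!\!\!/}{S}\right]. \tag{7}
$$

The choice $\eta=0$ is the minimal gauge-invariant kaon pole. The choice $\eta=1$ includes the electric proton Born term, as in GLV. We treat both. Equation (4) gives

$$
\begin{aligned}
\mathbf w_0&=\frac1{\sqrt x}\left(0,\ \eta x,\ \eta x-\frac{2Q^2}{D},\ \frac{2Q\mu_-}{D}\right)\\
&=\eta\,\frac{Q\mathbf e_1+\mu_+\mathbf e_2}{\sqrt{T_+}}+\frac{Q(2T_--\eta D)}{D\sqrt{T_-}}\,\mathbf e_3+\frac{\eta\mu_-}{\sqrt{T_-}}\,\mathbf e_4 .
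\end{aligned} \tag{8}
$$

For vector exchange, the photon vertex $\varepsilon^{\mu\nu\rho\sigma}\epsilon_\nu k_\rho q_\sigma$ is proportional to $V=Dn+2Qn_xk$, where $\mathbf n=\hat z\times\boldsymbol\epsilon$. The Gordon identity reduces the vector and tensor baryon couplings to the operators $V\cdot p$ and $V\!\!\!\!/\,$. These give, respectively,

$$
\begin{aligned}
\mathbf w_S&=-QS\sqrt{T_+}\,\mathbf e_1,\\
\mathbf w_V&=\frac{\big(-Q(2S-D),\,D\mu_-,\,D\mu_-,\,DQ\big)}{\sqrt x}
=-\frac{2(M+m)QS}{\sqrt{T_+}}\,\mathbf e_1+D\sqrt{T_-}\,(z\mathbf e_2+\mathbf e_4),
\end{aligned} \tag{9}
$$

where

$$
z=\frac{Q^2(2S-D)+D\mu_+\mu_-}{xD\sqrt{T_+T_-}}=\frac{-t(2S-D)-D(M^2-m^2)}{D\sqrt{T_+T_-}}. \tag{10}
$$

Up to a sign, $z$ is the cosine of the $t$-channel scattering angle. It exceeds 1 at every point used below.

For axial-vector exchange, the photon vertex is $U=D\epsilon+2Q\epsilon_xk$. The operator $\gamma_5\,U\cdot p$ gives a multiple of $\mathbf e_3$, and $i\gamma_5U\!\!\!\!/\,$ gives

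$$
\mathbf w_A=\frac{\big(-DQ,\,D\mu_+,\,D\mu_+,\,Q(2S-D)\big)}{\sqrt x}
=\frac{2(M-m)QS}{\sqrt{T_-}}\,\mathbf e_3+D\sqrt{T_+}\,(\mathbf e_2+z\mathbf e_4). \tag{11}
$$

We can now write the $K+K^*$ amplitude. Absorbing into the residues all factors in Eq. (9) that depend only on $t$, we have

$$
\mathbf A=g_0e^{i\phi}s^{\alpha_K}\mathbf w_0+s^{\alpha_{K^*}-1}\left(g_1\mathbf w_1+g_2\mathbf w_2\right),\qquad
\mathbf w_1=QS\,\mathbf e_1,\quad \mathbf w_2=z\mathbf e_2+\mathbf e_4 . \tag{12}
$$

We allow $g_0$, $g_1$ and $g_2$ to be **arbitrary real functions of $t$**. They contain all couplings, $t$-channel form factors and gamma functions, as well as any $t$-dependent scale $s_0$.

Each trajectory conventionally carries either a rotating phase $e^{-i\pi\alpha(t)}$ or a constant one. Listing the $K$ first, the relative phase is, up to sign,

$$
\phi=\pi(\alpha_{K^*}-\alpha_K)\ \ \text{(rot/rot)},\qquad \phi=\pi\alpha_K\ \ \text{(rot/cst)},\qquad \phi=\pi\alpha_{K^*}\ \ \text{(cst/rot)}. \tag{13}
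$$

The first choice is decisively preferred for $K^+\Lambda$ in [8]. Two constant phases would give no recoil polarization, contrary to [1, 2].

For numerical values we use GeV units and the trajectories of [8],

$$
\alpha_K=0.70\,(t-m_K^2),\qquad \alpha_{K^*}=1+0.85\,(t-m_{K^*}^2).
$$

The masses are $m=0.93827$, $M_\Lambda=1.11568$, $M_{\Sigma^0}=1.19264$, $m_K=0.49368$ and $m_{K^*}=0.892$.

Two consequences of Eq. (8) bear on earlier work. First, for $\eta=0$ the vectors $\mathbf w_0$, $\mathbf w_1$ and $\mathbf w_2$ are mutually orthogonal. The $K$ and $K^*$ poles therefore do not interfere in $d\sigma/dt$, whereas the double-exponential fit of [5] takes them to be fully coherent.

Second, for $\eta=1$ the beam asymmetry of $K$ exchange alone is

$$
\Sigma=\frac{a^2+b^2-c^2-d^2}{|\mathbf w_0|^2}=\frac{4Q^2\,[m_K^2-(M-m)^2]}{D^2|\mathbf w_0|^2}>0 .
$$

The positive sign seen by LEPS [13] thus does not by itself rule out a single $K$ Reggeon.

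## III. Limits on the slope factors

Fix two energies $s_1<s_2$ and define

$$
\rho(t)=\frac{d\sigma/dt\,(s_1,t)}{d\sigma/dt\,(s_2,t)},\qquad
\alpha'_{\rm eff}=\frac{\ln[\rho(t_b)/\rho(t_a)]}{2(t_a-t_b)\ln(s_2/s_1)},\qquad t_b<t_a . \tag{14}
$$

If Eq. (1) holds, then $\alpha'_{\rm eff}=\alpha'$. Multiplying the cross section by a function of $s$ alone, or of $t$ alone, leaves $\alpha'_{\rm eff}$ unchanged.

We first find every value of $\rho$ that Eq. (12) allows at a given $t$. Let $\rho_j$ be the ratio when only $g_j$ is nonzero:

$$
\rho_j=\left(\frac{S_2}{S_1}\right)^2\left(\frac{s_1}{s_2}\right)^{2\nu_j}\frac{|\mathbf w_j(s_1)|^2}{|\mathbf w_j(s_2)|^2},\qquad \nu_0=\alpha_K,\quad \nu_1=\nu_2=\alpha_{K^*}-1 . \tag{15}
$$

For $j=1,2$, let $h_j(s)$ be the cosine of the angle between $\mathbf w_0$ and $\mathbf w_j$. Rescale each residue so that it alone gives the cross section $g_j^2$ at $s_2$. Since $\mathbf w_1\cdot\mathbf w_2=0$,

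$$
\rho=\frac{\sum_{j=0}^2\rho_jg_j^2+2g_0\cos\phi\sum_{j=1}^2\sqrt{\rho_0\rho_j}\,h_j(s_1)\,g_j}{\sum_{j=0}^2g_j^2+2g_0\cos\phi\sum_{j=1}^2h_j(s_2)\,g_j}. \tag{16}
$$

For $-t\ge0.25$ GeV$^2$, the vector $\mathbf w_0$ has a nonzero $\mathbf e_3$ component, so both quadratic forms are positive definite. They can be diagonalized simultaneously, which makes $\rho$ a weighted mean of three generalized eigenvalues with freely adjustable weights. Hence $\rho$ takes exactly the values

$$
\lambda_-(t)\le\rho(t)\le\lambda_+(t), \tag{17}
$$

where $\lambda_\pm$ are the largest and smallest roots of the characteristic equation

$$
\begin{gathered}
(\lambda-\rho_0)(\lambda-\rho_1)(\lambda-\rho_2)=\cos^2\!\phi\left[(\lambda-\rho_2)\beta_1^2+(\lambda-\rho_1)\beta_2^2\right],\\
\beta_j=\lambda h_j(s_2)-\sqrt{\rho_0\rho_j}\,h_j(s_1).
\end{gathered} \tag{18}
$$

For $\eta=0$ the roots are the $\rho_j$ themselves. For arbitrary *complex* residues, the phase can be absorbed into $g_0$, and the real and imaginary parts contribute separately to each cross section. The range is then given by Eq. (18) with $\cos^2\phi=1$.

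The residues at $t_a$ and $t_b$ are independent, so Eq. (17) yields our first result:

$$
\frac{\ln[\lambda_-(t_b)/\lambda_+(t_a)]}{2(t_a-t_b)\ln(s_2/s_1)}\ \le\ \alpha'_{\rm eff}\ \le\ \frac{\ln[\lambda_+(t_b)/\lambda_-(t_a)]}{2(t_a-t_b)\ln(s_2/s_1)}\equiv\alpha'_{\max}. \tag{19}
$$

Both limits are attained, by residues that interpolate smoothly between the extremal eigenvectors at $t_a$ and $t_b$.

We apply this with $s_1=5$ GeV$^2$ and $s_2=8$ GeV$^2$. The fits of [5] start at $-t\approx0.25$ GeV$^2$, which we take as $-t_a$. They end at $-t=\kappa s$, with $\kappa$ chosen bin by bin. For the data of [1, 2] at $s>5$ GeV$^2$, the slopes obtained with $\kappa=0.2$ and $\kappa=0.4$ are reported to agree within errors.

We therefore take $-t_b=1.6$ GeV$^2$, which corresponds to $\kappa=0.32$ at $s_1$ and $\kappa=0.2$ at $s_2$. We also give results for the more conservative choice $-t_b=1.0$ GeV$^2$. The inputs for $K^+\Sigma^0$ are in Table I, and the limits are in Table II.

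**Table I.** Inputs to Eq. (18) for $K^+\Sigma^0$. The $h_j$ are for $\eta=1$.

| $-t$ | $\rho_0\ (\eta=0)$ | $\rho_0\ (\eta=1)$ | $\rho_1$ | $\rho_2$ | $h_1(s_1)$ | $h_2(s_1)$ | $h_1(s_2)$ | $h_2(s_2)$ |
|---|---|---|---|---|---|---|---|---|
| 0.25 | 3.085 | 4.264 | 1.721 | 2.086 | 0.1488 | 0.9410 | 0.1750 | 0.9067 |
| 1.0 | 4.370 | 6.061 | 2.710 | 3.825 | 0.2629 | 0.8566 | 0.3096 | 0.7890 |
| 1.6 | 4.738 | 7.940 | 3.197 | 6.241 | 0.2742 | 0.8602 | 0.3550 | 0.7461 |

**Table II.** Limits for $K^+\Sigma^0$. The values of $\alpha'_{\max}$ are to be compared with $1.93\pm0.05$ GeV$^{-2}$ [5]. The factor $\mathcal F$ of Eq. (20) is for $-t_b=1.6$ GeV$^2$.

| Amplitude | $\lambda_-(-0.25)$ | $\lambda_+(-1.0)$ | $\lambda_+(-1.6)$ | $\alpha'_{\max}$, $-t_b=1.0$ | $\alpha'_{\max}$, $-t_b=1.6$ | $\mathcal F$ |
|---|---|---|---|---|---|---|
| $\eta=0$, complex residues | 1.72 | 4.37 | 6.24 | 1.32 | 1.02 | 1.34 |
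| $\eta=1$, rot/rot | 1.72 | 6.16 | 8.17 | 1.81 | 1.23 | 1.25 |
| $\eta=1$, rot/cst | 1.72 | 6.65 | 8.11 | 1.92 | 1.22 | 1.25 |
| $\eta=1$, cst/rot | 1.25 | 6.06 | 8.46 | 2.24 | 1.51 | 1.14 |
| $\eta=1$, complex residues | 0.83 | 6.90 | 8.47 | 3.00 | 1.83 | 1.03 |

The $K$ and $K^*$ poles alone ($\eta=0$) fall well short of the extracted slope on either interval, whatever their residues and phases. On the longer interval, so do all three conventional versions of the GLV amplitude.

This comparison treats the fitted exponentials as a description of the data, and we can state how accurate they must be. Suppose a model is within a factor $\mathcal F$ of the exponentials at each of the four points entering Eq. (14). The logarithm in that equation then changes by at most $4\ln\mathcal F$, so

$$
\mathcal F\ge\exp\left[\tfrac12(\alpha'-\alpha'_{\max})(t_a-t_b)\ln(s_2/s_1)\right]. \tag{20}
$$

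For example, every rot/rot model misses the central fit by a factor of at least 1.25 at one of these points.

The slopes alone do not exclude the last row of Table II, but Eq. (17) still constrains it. The fits give $\rho(-1.0)/\rho(-0.25)=3.90$. Together with $\rho(-1.0)\le6.90$, this requires $\rho(-0.25)\le1.77$, a falloff no faster than about $s^{-1.2}$. The forward CLAS data are reported to fall roughly as $s^{-2}$ above $\sqrt s\approx2.5$ GeV [2, 17]. If a falloff at least this fast holds from $s=5$ GeV$^2$, which we have not verified, then every row fails on the shorter interval too.

For $K^+\Lambda$, Eq. (15) gives the following ratios, with $\eta=0$ in brackets:

$$
(\rho_0,\rho_1,\rho_2)=
\begin{cases}
(4.263\ [3.331],\ 1.858,\ 2.141), & -t=0.25\ \text{GeV}^2,\\
(6.065\ [4.679],\ 2.902,\ 3.871), & -t=1.0\ \text{GeV}^2.
\end{cases}
$$

On this interval a single $K$ Reggeon has $\alpha'_{\rm eff}=0.50\ [0.48]$ GeV$^{-2}$, although its trajectory slope is $0.70$ GeV$^{-2}$. A single $K^*$ Reggeon can give any value from $0.43$ to $1.04$ GeV$^{-2}$. The extracted value of $0.60\pm0.05$ GeV$^{-2}$ therefore does not identify the exchange, and we turn to a spin observable.

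## IV. Limits on the polarization transfer

For positive photon helicity and an unpolarized target, the hyperon density matrix is proportional to $(F_x+iF_y)(F_x+iF_y)^\dagger$. By Eq. (5), the polarization components along the $x$ and $z$ axes of our spin frame are

$$
C_T=\frac{2\,\mathrm{Re}(ac^*-bd^*)}{|\mathbf A|^2},\qquad C_L=\frac{2\,\mathrm{Re}(ad^*+bc^*)}{|\mathbf A|^2}. \tag{21}
$$

CLAS [3] defines $C_z$ along the center-of-momentum beam axis, carried to the hyperon rest frame by a pure boost. Aberration tilts the photon from this axis toward the kaon by an angle $\omega$, so

$$
C_z=C_L\cos\omega-C_T\sin\omega,\qquad \tan\frac{\theta-\omega}{2}=\frac{M}{E_Y+|\mathbf q|}\tan\frac\theta2 . \tag{22}
$$

Here $\theta$, $|\mathbf q|$ and $E_Y$ are the kaon angle, kaon momentum and hyperon energy in the center-of-momentum frame.

In terms of the components $A_i$ in the basis (6), this becomes

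$$
\begin{gathered}
|\mathbf A|^2C_z=2\cos\delta\ \mathrm{Re}(A_1A_4^*-A_2A_3^*)+2\sin\delta\ \mathrm{Re}(A_1A_3^*+A_2A_4^*)\equiv\mathbf A^\dagger H\mathbf A,\\
\delta=\omega+\arctan\frac{\mu_-}{Q}-\arctan\frac{Q}{\mu_+}.
\end{gathered} \tag{23}
$$

The matrix $H$ is real and symmetric, satisfies $H^2=1$, and interchanges the $(\mathbf e_1,\mathbf e_2)$ and $(\mathbf e_3,\mathbf e_4)$ planes. Three tests follow.

*A single $K$ Reggeon.* The residue, trajectory and phase all cancel in Eq. (21). For $\eta=0$ we have $C_z=0$. For $\eta=1$, Eq. (8) gives a prediction $C_z^K$ with no free parameter.

*Exchanges of one naturality.* Let $N_\perp^2=|A_1|^2+|A_2|^2$ and $N_\parallel^2=|A_3|^2+|A_4|^2$. The Cauchy–Schwarz inequality gives $|C_z|\le2N_\perp N_\parallel/(N_\perp^2+N_\parallel^2)$. Any sum of vector exchanges lies in the span of $\mathbf e_1$ and $z\mathbf e_2+\mathbf e_4$, and so has $N_\perp\ge zN_\parallel$. Any sum of pseudoscalar ($\eta=0$) and axial-vector exchanges has $N_\parallel\ge zN_\perp$, by Eq. (11). In either case,

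$$
|C_z|\le\frac{2z}{1+z^2}. \tag{24}
$$

This holds for any number of such Reggeons, with arbitrary complex coefficients. It is a finite-energy consequence of the structure behind Stichel's theorem [15].

*The $K+K^*$ amplitude.* The statement $C_z\le\lambda$ is equivalent to $\mathbf A^\dagger(\lambda-H)\mathbf A\ge0$. At a single kinematic point we may absorb the powers of $s$ and the factor $QS$ into the residues. With $g=(g_1,g_2)^T$,

$$
\mathbf A^\dagger(\lambda-H)\mathbf A=fg_0^2+2g_0\cos\phi\ r^Tg+g^TGg, \tag{25}
$$

where

$$
f=\mathbf w_0^T(\lambda-H)\mathbf w_0,\qquad
r=\begin{pmatrix}\mathbf e_1^T(\lambda-H)\mathbf w_0\\ \mathbf w_2^T(\lambda-H)\mathbf w_0\end{pmatrix},\qquad
G=\begin{pmatrix}\lambda&-\cos\delta\\-\cos\delta&\lambda(1+z^2)-2z\sin\delta\end{pmatrix}.
$$

If $G$ has a negative eigenvalue, $K^*$ exchange alone can exceed $\lambda$. If $G$ is positive definite, the minimum of Eq. (25) over $g$ is $g_0^2\,(f-\cos^2\!\phi\ r^TG^{-1}r)$. This gives our second result. For positive definite $G$, **$C_z\le\lambda$ holds for all residues if and only if**

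$$
\cos^2\phi\le\gamma_\lambda^2\equiv\frac{f}{r^TG^{-1}r}. \tag{26}
$$

In this test the residues may depend on $s$ as well as $t$, and the trajectories enter only through $\phi$.

We compare these results with the $K^+\Lambda$ data of Bradford *et al.* [3, 18] in four bins of $W=\sqrt s$. The experiment has further bins between the last two; we did not have their values and do not include them. We use the three most forward angles, which are those with $-t<0.2\,s$.

The published values assume a $\Lambda$ decay parameter of 0.642. We rescale them to the newer value $0.750\pm0.010$ [19], which reduces the discrepancies found below. We treat the tabulated errors as independent. For averages we add a common 4% scale error for the beam polarization and the decay parameter.

**Table III.** Polarization transfer for $K^+\Lambda$, and the single-$K$ prediction for $\eta=1$.

| $W$ | $\cos\theta$ | $-t$ | $C_z$, published | $C_z$, rescaled | $C_z^K$ |
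|---|---|---|---|---|---|
| 2.255 | 0.85 | 0.24 | 0.576 ± 0.087 | 0.49 ± 0.07 | 0.57 |
| 2.255 | 0.65 | 0.52 | 0.698 ± 0.081 | 0.60 ± 0.07 | 0.26 |
| 2.255 | 0.45 | 0.81 | 1.061 ± 0.130 | 0.91 ± 0.11 | 0.23 |
| 2.296 | 0.85 | 0.25 | 0.610 ± 0.121 | 0.52 ± 0.10 | 0.52 |
| 2.296 | 0.65 | 0.56 | 0.638 ± 0.099 | 0.55 ± 0.08 | 0.22 |
| 2.296 | 0.45 | 0.86 | 1.147 ± 0.128 | 0.98 ± 0.11 | 0.20 |
| 2.338 | 0.85 | 0.27 | 0.360 ± 0.172 | 0.31 ± 0.15 | 0.48 |
| 2.338 | 0.65 | 0.59 | 0.508 ± 0.386 | 0.43 ± 0.33 | 0.18 |
| 2.338 | 0.45 | 0.91 | 1.439 ± 0.170 | 1.23 ± 0.15 | 0.16 |
| 2.454 | 0.85 | 0.30 | 0.283 ± 0.527 | 0.24 ± 0.45 | 0.36 |
| 2.454 | 0.65 | 0.68 | 0.809 ± 0.222 | 0.69 ± 0.19 | 0.08 |
| 2.454 | 0.45 | 1.05 | 0.906 ± 0.318 | 0.78 ± 0.27 | 0.09 |

Single $K$ exchange with $\eta=1$ matches $C_z$ at the most forward angle but fails at the other two. With the tabulated errors, the twelve points give $\chi^2\approx200$. For $\eta=0$ they give $\chi^2\approx430$.

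The other two tests use $\cos\theta=0.45$, where the weighted mean of the four points is

$$
\overline{C_z}=0.996\pm0.067\pm0.040\ (\text{scale}). \tag{27}
$$

Table IV lists the inputs and the values of $\gamma_\lambda$. The matrix $G$ is positive definite in every case shown. As an example, $W=2.296$ GeV and $\lambda=0.60$ give $f=0.464$, $r^T=(-0.438,\,1.078)$, $G_{12}=-0.798$ and $G_{22}=1.608$. Then $r^TG^{-1}r=0.77$ and $\gamma_{0.60}=0.78$.

**Table IV.** Evaluation of Eq. (26) for $K^+\Lambda$ at $\cos\theta=0.45$ with $\eta=1$. The last three columns give the magnitude of $\cos\phi$ for the phases of Eq. (13).

| $W$ | $z$ | $\delta$ | $\mathbf w_0$ in the basis (6) | $\gamma_{0.60}$ | $\gamma_{0.70}$ | rot/rot | cst/rot | rot/cst |
|---|---|---|---|---|---|---|---|---|
| 2.255 | 2.575 | 38.01° | (0.3024, 0.8115, 0.4413, 0.4498) | 0.765 | 0.884 | 0.39 | 0.42 | 0.68 |
| 2.296 | 2.645 | 37.09° | (0.3124, 0.8073, 0.4587, 0.4377) | 0.778 | 0.883 | 0.41 | 0.30 | 0.75 |
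| 2.338 | 2.715 | 36.20° | (0.3224, 0.8031, 0.4755, 0.4262) | 0.785 | 0.882 | 0.43 | 0.16 | 0.82 |
| 2.454 | 2.897 | 33.96° | (0.3484, 0.7912, 0.5168, 0.3976) | 0.795 | 0.880 | 0.49 | 0.23 | 0.96 |

Since $z>2.57$, Eq. (24) limits exchanges of one naturality to $C_z<0.68$. This is about four standard deviations below Eq. (27).

For the GLV amplitude, $C_z\le0.60$ at all four points whenever $|\cos\phi|\le0.76$. This covers the rot/rot and cst/rot phases with a wide margin, and lies five standard deviations below Eq. (27). Omitting the point whose central value exceeds 1 leaves $0.93\pm0.08$, which is four standard deviations above the limit.

For the rot/cst phases, $C_z\le0.70$ in the first three bins, whose mean is $1.01\pm0.08$. For $\eta=0$, we have $\mathbf w_0\propto\mathbf e_3$, and Eq. (26) gives $\gamma_{0.70}\ge0.60$ in all four bins. The limit $C_z\le0.70$ then holds for the rot/rot and cst/rot phases.

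All of these limits are evaluated at bin centers. To indicate the size of this approximation, Eq. (24) varies almost linearly from 0.70 to 0.62 across the angular bin at $W=2.296$ GeV. The rot/cst result is the least secure, because its $|\cos\phi|$ approaches 1 near the bin edge.

Finally, we bound the size of the amplitude that a model omits. Let the true amplitude $\mathbf A$ have $C_z=C$, and let a model amplitude $\mathbf A'$ have $C_z=C'<C$. The projections of $\mathbf A/|\mathbf A|$ on the eigenspaces $H=\pm1$ have norms $\sqrt{(1\pm C)/2}$, and likewise for $\mathbf A'$. The overlap of the two unit vectors is therefore at most

$$
\tfrac12\sqrt{(1+C)(1+C')}+\tfrac12\sqrt{(1-C)(1-C')}=\cos\frac{\arcsin C-\arcsin C'}{2}.
$$

It follows that, for any normalization and phase of $\mathbf A'$,

$$
\frac{|\mathbf A-\mathbf A'|^2}{|\mathbf A|^2}\ge\sin^2\frac{\arcsin C-\arcsin C'}{2}. \tag{28}
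$$

Take $C=0.84$, two standard deviations below Eq. (27). The amplitude omitted by single $K$ exchange would then by itself produce at least about 14% of the cross section for $\eta=1$, and 23% for $\eta=0$. At $C=1$ these figures rise to 38% and 50%.

## V. Conclusions and Outlook

We have derived exact finite-energy limits on the $K+K^*$ Regge amplitude with arbitrary residues. Equation (19) gives the full range of the growth of the $t$-slope, and Eq. (26) gives the largest polarization transfer. Neither can be tightened without further assumptions on the residues.

For $K^+\Lambda$, the single-Reggeon explanation of [5] does not hold throughout the region for which it was proposed. The slope is equally compatible with $K^*$ exchange, and the polarization transfer excludes pure $K$ exchange. The same data exclude the conventional $K+K^*$ amplitude for every choice of real couplings and form factors. This evidence comes mainly from $s=5.1$–$5.5$ GeV$^2$, and the two-Reggeon exclusion from $-t\approx0.8$–$0.9$ GeV$^2$. We make no claim for this channel above $s\approx6$ GeV$^2$.

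For $K^+\Sigma^0$, we have strengthened the finding that one Reggeon is not enough. The published slopes are also out of reach of the $K$ and $K^*$ poles with arbitrary complex residues. On $0.25<-t<1.6$ GeV$^2$, they are out of reach of the GLV amplitude with any real residues and any of the phases in Eq. (13). This conclusion rests on the exponential fits of [5], to the accuracy given by Eq. (20). Applying Eq. (17) directly to the tabulated cross sections would remove that condition.

Our limits do not exclude a $K+K^*$ amplitude whose relative phase is left free. They also do not cover Regge cuts, $s$-channel resonances, or the additional exchanges and contact terms of [10, 11]. They show that, with conventional phases, adjusting form factors cannot substitute for such contributions. Since Eq. (24) tightens as $1/s$ at fixed $t$, a measurement of $C_z$ at the higher energies now available at Jefferson Lab would be a sensitive test of whether exchanges of one naturality eventually take over.
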